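\documentclass[11pt,reqno]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{fullpage,amssymb,mathtools}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bX}{\mathbf X}
\newcommand{\bG}{\mathbf G}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toweak}{\overset{w}{\underset{n\to\infty}\longrightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{appl}{Application}
\newtheorem{proposition}[theorem]{Proposition}
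\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption $(\mathbf A)$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Coefficients of non-Hermitian characteristic polynomials]{Coefficients of non-Hermitian characteristic polynomials:\\ Fluctuations and critical chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jalowy and Marynych recently described how the coefficients of real-rooted random polynomials fluctuate about their exponential profile, and found lognormal limits for sample covariance matrices. We solve the corresponding problem for the complex Ginibre ensemble and, more generally, for matrices with i.i.d.\ complex entries having vanishing fourth cumulant and $4+\delta$ moments. Here the zeros fill a disc. The coefficient of index $\lfloor\alpha n\rfloor$ turns out to be smaller than its standard deviation by a factor $(\log n)^{1/4}$. After rescaling, it converges to the product of a lognormal variable and a uniform point of the Riemann sphere. Jointly, the coefficients near $\alpha n$ converge to a conditionally Gaussian stationary sequence, whose spectral measure is the critical multiplicative chaos of a Gaussian free field on the circle of radius $\sqrt\alpha$. For Ginibre matrices we treat every index $k$ with $\min(k,n-k)\to\infty$.
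\end{abstract}

\keywords{Ginibre ensemble; symmetric polynomials; critical Gaussian multiplicative chaos; four moment theorem}
\subjclass[2020]{Primary: 60B20, 60F05; Secondary: 60G57, 05E05}
\maketitle

\section{Introduction}

Let $\bX_n$ be an $n\times n$ matrix whose entries are independent copies of a centered complex random variable $X$ with $\E|X|^2=1$. Let $e_{k:n}$ be the $k$-th elementary symmetric polynomial of its eigenvalues, that is, the sum of its principal $k\times k$ minors. The monomials appearing in these sums are orthonormal. Hence, if we write
\begin{equation}\label{eq:p_n}
p_n(z):=\det(z\mathbf I_n+\bX_n)=\sum_{k=0}^n e_{n-k:n}z^k=\sqrt{n!}\,\sum_{k=0}^n\xi_{k:n}\frac{z^k}{\sqrt{k!}},
\end{equation}
then $\xi_{0:n},\dots,\xi_{n:n}$ are orthonormal, like the coefficients of a Weyl polynomial. The purpose of this paper is to find their limit law.

For polynomials with nonpositive zeros, the coefficients of index $k\sim\alpha n$ are well understood. Jalowy, Kabluchko and Marynych \cite{JKM} related their exponential profile to the limiting zero distribution, and Jalowy and Marynych \cite{JM} determined the fluctuations about this profile. For the covariance matrix $\bX_n\bX_n^*$, they showed that the coefficients divided by their means converge to a lognormal process which is analytic in $\alpha$. These results rest on positivity: each coefficient is a probability up to normalization, and is governed by one saddle point away from the zeros.

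For $\bX_n$ itself, the saddle point degenerates to the whole circle $|z|=\sqrt k$, which runs through the bulk of the spectrum, and the coefficient is an oscillatory integral over this circle. As far as we know, limit laws were available only at the two ends of the polynomial, where $n-k$ or $k$ stays bounded; see Remark~\ref{rem:literature}. In a simplified form, our result for the range in between is as follows.

\begin{theorem*}[Simplified Theorems \ref{thm:process} and \ref{thm:scalar}]
Suppose that $\E X^2=0$, $\E|X|^4=2$ and $\E|X|^{4+\delta}<\infty$ for some $\delta>0$. Then, for every $\alpha\in(0,1)$,
$$
\left(\tfrac\pi2\log n\right)^{1/4}\xi_{\lfloor\alpha n\rfloor:n}~\toweak~\alpha^{1/4}\,\eee^{\fB(-\log\alpha)/2}\,\fS ,
$$
where $\fB$ is a standard Brownian motion and $\fS$ is an independent variable with density $\pi^{-1}(1+|z|^2)^{-2}$ on $\C$.
\end{theorem*}

In particular, $\xi_{\lfloor\alpha n\rfloor:n}$ has variance one but tends to zero in probability. The full result in Section~\ref{sec:results} gives the joint limit of finitely many coefficients in terms of critical Gaussian multiplicative chaos. In contrast to the analytic limits of \cite{JM}, coefficients at different values of $\alpha$ are conditionally independent given the chaos. Section~\ref{sec:appl} contains three consequences.

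\begin{appl}[Corollary \ref{cor:profile}]
The logarithms of the coefficients fall below their exponential profile by $\frac14\log\log n$. The remaining fluctuation is the sum of a Gaussian and a logistic variable.
\end{appl}

\begin{appl}[Corollary \ref{cor:moments}]
All moments of order less than two have explicit asymptotics. For example,
$$\E|\xi_{\lfloor\alpha n\rfloor:n}|\sim\tfrac\pi2\,\alpha^{1/8}\left(\tfrac\pi2\log n\right)^{-1/4}.$$
\end{appl}

\begin{appl}[Corollary \ref{cor:det}]
For Ginibre matrices and $1\ll k\ll n$, the variable $\log|\xi_{k:n}|^2$ is asymptotically normal with variance $\log(n/k)$. This connects the theorem above to the central limit theorem for the log-determinant.
\end{appl}

Gaussian entries are treated in Section~\ref{sec:proof}, where we write $p_n$ as the partition function of a gas of hard rods with random weights. Section~\ref{sec:comparison} transfers the result to general entries.

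\section{Main results}\label{sec:results}

\subsection{Preliminaries}
All complex Gaussian families below are centered and circularly symmetric, and \emph{standard} means $\E|g|^2=1$. The \emph{Ginibre matrix} $\bG_n$ has independent standard complex Gaussian entries. We write $\mathrm m$ for the uniform distribution on the unit circle $\T$, and $\|\cdot\|_p$ for the norm of $L^p(\mathrm m)$. Norms of random variables are denoted by $\|\cdot\|_{L^p}$. The coefficient of $w^d$ in a power series $F$ is $F[d]$, and $(n)_m=n(n-1)\cdots(n-m+1)$.

For a sequence $N=(N_m)_{m\ge1}$ of independent standard complex Gaussians, put
\begin{equation}\label{eq:H}
H_q(w):=\exp\Big(\sum_{m=1}^q\frac{N_m}{\sqrt m}w^m\Big),\qquad
\nu_q:=\exp\Big(\sum_{m=1}^q\frac1m\Big),\qquad
\mu_q^N:=\frac{\sqrt{\log q}}{\nu_q}\,|H_q|^2\,\mathrm m .
\end{equation}
Note that $q+1\le\nu_q\le3q$ for $q\ge1$. We need only the following known facts about multiplicative chaos.

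\begin{proposition}\label{prop:gmc}
As $q\to\infty$, the measures $\mu_q^N$ converge weakly in probability to a random measure $\mu^N$ on $\T$, called the critical chaos of $N$. Moreover, $\sup_q\E[\mu_q^N(\T)^s]<\infty$ for $0<s<1$. Almost surely $\mu^N$ has no atoms, and $1/(\sqrt\pi\,\mu^N(\T))$ has the standard exponential distribution.
\end{proposition}

The convergence and the moment bound are \cite[Theorem 1.3]{JS}, after removing an independent constant mode. For the absence of atoms see \cite{DRSV,Powell}. The law of the mass is the critical case of Remy's formula \cite{Remy,APS}; the present normalization is that of \cite[Theorem 1 and Proposition 1]{AN}.

\begin{definition}\label{def:limit}
Let $\fB$ be a standard real Brownian motion. Let $(\fN_m(\alpha))_{\alpha\in(0,1]}$, $m\ge1$, be complex Gaussian processes, independent of each other and of $\fB$, with $\E[\fN_m(\alpha)\overline{\fN_m(\beta)}]=(\alpha/\beta)^{m/2}$ for $\alpha\le\beta$. Put
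$$\fM_\alpha:=\sqrt\alpha\,\eee^{\fB(-\log\alpha)}\,\mu^{\fN(\alpha)}.$$
Conditionally on $\fB$ and $\fN$, let $(\fX_r(\alpha))_{r\in\mathbb Z}$ be complex Gaussian sequences, independent for different $\alpha$, with
$$\E\big[\fX_r(\alpha)\overline{\fX_{r'}(\alpha)}\,\big|\,\fB,\fN\big]=\int_\T w^{r-r'}\,\fM_\alpha(\dd w).$$
\end{definition}

The generalized field $\sqrt\alpha\,w\mapsto\fB(-\log\alpha)+2\Re\sum_m\fN_m(\alpha)w^m/\sqrt m$ on the unit disc has covariance $-2\log|z-z'|$. This is the Gaussian free field which describes the fluctuations of $\log|p_n(\sqrt n\,\cdot)|^2$ for Ginibre matrices \cite{RV}, and $\fM_\alpha$ is its critical chaos on the circle of radius $\sqrt\alpha$.

\subsection{Our assumption}
Apart from the extra $\delta$, the following is the hypothesis imposed on the entries in \cite[Section 3.3]{JM}.

\begin{assumption}
For some $\delta\in(0,1]$,
$$\E X=\E X^2=0,\qquad\E|X|^2=1,\qquad\E|X|^4=2,\qquad\E|X|^{4+\delta}<\infty.$$
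\end{assumption}

No density is required, and the third moments are arbitrary. For example, $X$ may be $0$ with probability $1/2$, and otherwise $\sqrt2$ times a uniform cube root of unity.

\subsection{The main results for coefficients}

\begin{theorem}\label{thm:process}
Under $(\mathbf A)$, in the sense of finite-dimensional distributions,
$$
\Big(\left(\tfrac12\log n\right)^{1/4}\xi_{\lfloor\alpha n\rfloor+r:n}\Big)_{\alpha\in(0,1),\,r\in\mathbb Z}~\toweak~\big(\fX_r(\alpha)\big)_{\alpha\in(0,1),\,r\in\mathbb Z}.
$$
\end{theorem}

For a single coefficient, the index may approach either end. Let $\gamma_1,\gamma_2,\dots$ be independent with $j\gamma_j\sim\mathrm{Gamma}(j,1)$, and put
\begin{equation}\label{eq:ell}
\Pi_{k:n}:=\gamma_{k+1}\cdots\gamma_n,\qquad\ell:=\min(\sqrt k,\,n-k).
\end{equation}
As before, $\fS$ is independent of $\fB$ and has density $\pi^{-1}(1+|z|^2)^{-2}$.

\begin{theorem}\label{thm:scalar}
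Let $k=k(n)$ satisfy $\min(k,n-k)\to\infty$.
\begin{enumerate}
\item[(i)] For Ginibre matrices, on a suitable probability space,
$$(\pi\log\ell)^{1/4}\xi_{k:n}=\sqrt{\Pi_{k:n}}\,\big(\fS_n+o_\PP(1)\big),$$
where $\fS_n$ is independent of $\Pi_{k:n}$ and converges in distribution to $\fS$.
\item[(ii)] If $(\mathbf A)$ holds and $k/n\to\alpha\in(0,1]$, then
$$(\pi\log\ell)^{1/4}\xi_{k:n}~\toweak~\alpha^{1/4}\eee^{\fB(-\log\alpha)/2}\,\fS.$$
\end{enumerate}
\end{theorem}

Thus the normalization grows with $n-k$ until $n-k\asymp\sqrt n$, and then saturates. The passage to non-Gaussian entries relies on a comparison which is uniform over all linear functionals of $p_n$.

\begin{theorem}\label{thm:comparison}
Assume $(\mathbf A)$ and put $c=\delta/40$. There is a constant $C$, depending only on the law of $X$, with the following property. If $\sum_k|\lambda_k|^2\le n^c$ and $f=\sum_k\lambda_k\xi_{k:n}$ is viewed as a function of the matrix, then
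$$\big|\E\,\eee^{\ii\Re f(\bX_n)}-\E\,\eee^{\ii\Re f(\bG_n)}\big|\le Cn^{-c}.$$
\end{theorem}

We do not treat real entries or a nonzero fourth cumulant. Nor do we claim joint convergence with linear eigenvalue statistics.

\begin{remark}[Relation to covariance matrices]
Schur orthogonality for the $d$-th exterior power gives
$$\E\big[\,|e_{d:n}(\bG_n)|^2\,\big|\,\bG_n\bG_n^*\,\big]=e_{d:n}(\bG_n\bG_n^*)\Big/\binom nd .$$
For square Gaussian matrices, the lognormal process of \cite{JM} is therefore the limit of the \emph{conditional variance} of $\xi_{k:n}$ given the singular values. By Theorem~\ref{thm:process}, this conditional variance is carried by rare events.
\end{remark}

\begin{remark}[Related literature]\label{rem:literature}
For fixed $n-k$, Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} proved convergence to the coefficients of $\exp(\sum_mN_mw^m/\sqrt m)$. The case $k=0$ is the law of the determinant, see \cite{NV} and its references. Krishnapur and Vir\'ag \cite{KV} showed that the suitably normalized Ginibre polynomial converges to a Gaussian analytic function with random covariance, which describes fixed $k$. We take from them the Hessenberg model and the idea that it makes $p_n$ conditionally Gaussian.

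For unitary matrices, the study of coefficients of large index goes back to Diaconis and Gamburd \cite{DG}. It led to the holomorphic multiplicative chaos $\exp(\sqrt\theta\sum_mN_mw^m/\sqrt m)$ of Najnudel, Paquette and Simm \cite{NPS}. For $\theta<1$, limit laws for its coefficients were obtained by martingale methods in \cite{NPS,NPSV}. For $\theta=1$, the order $(\log d)^{-1/4}$ of the $d$-th coefficient was found in \cite{NPS,SZ}, after Harper's work \cite{Harper} on random multiplicative functions. The result closest to ours is that of Atherfold and Najnudel \cite{AN}. They obtained the law $\fS$ for this Gaussian model and for coefficients of sublinear index of Haar unitary matrices; see \cite{GW} for the arithmetic counterpart. Conditioning on low modes, and reducing a limit theorem to the concentration of a conditional variance, are ideas from these papers. We do not use their limit theorems for coefficients, because the Gaussian model describes $\xi_{k:n}$ only for $n-k=o(\sqrt n)$. Multiplicative chaos limits for powers of $|p_n|$ on planar domains were recently proved in \cite{CL,CFG}; they do not see the phase of $p_n$.

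Theorem~\ref{thm:comparison} is proved by Lindeberg replacement, like the four moment theorem of Tao and Vu \cite{TV}. Its proof needs no resolvent estimates.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Fluctuations about the exponential profile}
We first restate the scalar limit in the language of \cite{JKM,JM}. Let $a_{k:n}$ be the coefficient of $z^k$ in $\det(z\mathbf I_n+\bX_n/\sqrt n)$, and let $g(\alpha):=\frac12(\alpha-1-\alpha\log\alpha)$.

\begin{corollary}\label{cor:profile}
Assume $(\mathbf A)$ and $k/n\to\alpha\in(0,1)$. Then
$$\log|a_{k:n}|-ng(k/n)+\tfrac14\log\left(\tfrac\pi2\log n\right)~\toweak~\tfrac12\big(\fB(-\log\alpha)+\mathfrak L\big),$$
where $\mathfrak L$ is independent of $\fB$ and $\PP[\mathfrak L\le x]=(1+\eee^{-x})^{-1}$.
\end{corollary}

\begin{proof}
By Stirling's formula, $\log|a_{k:n}|=ng(k/n)-\frac14\log\alpha+\log|\xi_{k:n}|+o(1)$. Apply Theorem~\ref{thm:scalar}(ii) and take $\mathfrak L=\log|\fS|^2$.
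\end{proof}

\subsection{Low moments}
\begin{corollary}\label{cor:moments}
In the setting of Theorem~\ref{thm:scalar}(ii), for every $0<s<1$,
$$\E|\xi_{k:n}|^{2s}\sim\frac{\pi s}{\sin\pi s}\,\frac{\alpha^{s(1-s)/2}}{(\pi\log\ell)^{s/2}}.$$
\end{corollary}
The uniform integrability needed here is checked at the end of Section~\ref{sec:comparison}.

\subsection{Crossover to the determinant}
\begin{corollary}\label{cor:det}
For Ginibre matrices, if $k\to\infty$ and $k/n\to0$, then
$$\frac{\log|\xi_{k:n}|^2+\frac12\log(n/k)+\frac12\log\log k}{\sqrt{\log(n/k)}}~\toweak~\mathcal N(0,1).$$
\end{corollary}

\begin{proof}
We have
\begin{equation}\label{eq:loggamma}
\E\log\gamma_j=-\tfrac1{2j}+O(j^{-2}),\qquad\Var\log\gamma_j=\tfrac1j+O(j^{-2}),\qquad\E(\log\gamma_j)^4=O(j^{-2}).
\end{equation}
Combine Lyapunov's theorem for $\log\Pi_{k:n}$ with Theorem~\ref{thm:scalar}(i).
\end{proof}

\section{Proof of Theorems \ref{thm:process} and \ref{thm:scalar} for Gaussian entries}\label{sec:proof}

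We separate three independent sources of randomness. The subdiagonal of a Hessenberg model gives $\Pi_{k:n}$. Rods shorter than $\eps\ell$ give the chaos, and longer rods give the Gaussian noise.

\subsection{Preliminaries}
By Householder reduction, see \cite{KV}, we may replace $\bG_n$ in \eqref{eq:p_n} by an upper Hessenberg matrix $\mathbf M$ with independent entries. Its entries on and above the diagonal are standard complex Gaussians, and $M_{j+1,j}=\sqrt{j\gamma_j}$.

A \emph{rod} is a set $I=(a,b]=\{a+1,\dots,b\}$ with $0\le a<b$. It has left end $a$, right end $b$ and length $|I|=b-a$. A \emph{configuration} $\omega$ in an integer interval is a set of disjoint rods contained in it, and the uncovered sites are its \emph{holes}. We write $|\omega|$ for the total length and $\#\omega$ for the number of rods. We say that $\omega$ \emph{skips} $j$ if $a<j<b$ for some $(a,b]\in\omega$.

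Let $g_I$ be independent standard complex Gaussians indexed by all rods, with $g_{(a,b]}=(-1)^{b-a-1}M_{a+1,b}$ for $b\le n$. The products $g_\omega:=\prod_{I\in\omega}g_I$ are orthonormal. In the expansion of a Hessenberg determinant, every contributing cycle occupies an interval. Hence
\begin{equation}\label{eq:rods}
p_n(z)=\sum_{\omega\text{ in }(0,n]}z^{n-|\omega|}\,g_\omega\prod_{j\text{ skipped}}\sqrt{j\gamma_j}.
\end{equation}

We read a configuration from right to left by means of a Markov chain on pairs $(j,h)$ with $0\le h\le j$. Here $j$ is the \emph{level} and $h$ is the number of holes still to be placed. From $(j,h)$ with $j\geq1$, the chain
\begin{itemize}
\item places a hole at $j$ and moves to $(j-1,h-1)$, with probability $h/j$;
\item places the rod $(a,j]$ and moves to $(a,h)$, with probability $1/j$ for each $h\le a<j$.
\end{itemize}
Started at $(n,k)$, it produces a configuration in $(0,n]$ with $k$ holes, and visits exactly the levels that are not skipped. The law of this configuration is
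$$\sP_{n,k}(\omega)=\frac{k!}{n!}\prod_{j\text{ skipped}}j .$$
We write $\sE$ for expectation with respect to the chain.

Each new rod has a length uniform on $\{1,\dots,j-h\}$, and $j-h$ is the total length still to be placed. So the rod lengths are distributed as the cycle lengths of a uniform permutation of $n-k$ elements. For a uniform permutation of $y$ elements, let $\rho_q(y)$ be the probability that all cycles are longer than $q$, and let $\psi_{q_0,q}(y)$ be the probability that all cycle lengths lie in $(q_0,q]$. Both equal $1$ for $y=0$ and are set to $0$ for $y<0$. Their elementary properties are collected in Lemma~\ref{lem:perm} of the Appendix.

\begin{lemma}\label{lem:chain}
Let $k\ge1$, and start the chain at $(j_0,h_0)$ with $h_0\le k$.
\begin{enumerate}
\item[(a)] The sum of $1/j$ over the visited levels $j>k$ has expectation at most $3/\sqrt k$.
\item[(b)] For $s\geq0$ and $y\geq1$, the probability that the leftmost rod has left end at most $s$ and length at least $y$ is at most $\prod_{h=s+1}^{h_0}h/(h+y)$.
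\item[(c)] If $k<t\le u\le j_0$, then
$$\sP[\text{a rod has left end }u]\le\frac1{u-k},\qquad\sP[u\text{ is visited}]\le\frac u{(u-k)^2}+\Big(\frac kt\Big)^{j_0-u}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $r=\lceil\sqrt{2k}\rceil$ and $F(j)=\min((j-k)_+,r)/k$. In a step from a level $j>k$, the expected decrease of $F$ is at least
$$\frac kj\big(F(j)-F(j-1)\big)+\frac1j\sum_{a=k}^{j-1}\big(F(j)-F(a)\big).$$
If $j\le k+r$, the first term is $1/j$. Otherwise, the second is $r(r+1)/(2kj)\ge1/j$. The total decrease is at most $r/k\le3/\sqrt k$.

(b) When the leftmost rod is placed, its left end is $h$ and its length is $j-h$. The quantity $j-h$ never increases. So the event requires $j-h\ge y$ at each hole step taken with $h=h_0,\dots,s+1$. While $j-h\ge y$, a step is a hole with probability $h/j$ and leads to $j-h<y$ with probability $y/j$. The hole therefore comes first with probability $h/(h+y)$.

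(c) At most one step leads from above $u$ to a level at most $u$. If it places a rod, the left end is uniform on a set containing $\{k,\dots,u\}$. This gives the first bound. A visit to $u$ is preceded by a run of $r\ge0$ holes, each of probability at most $k/u$. The run starts either at $j_0$ or at the left end of a rod. Since $\sum_r(k/u)^r=u/(u-k)$, the second bound follows.
\end{proof}

\subsection{Removing the subdiagonal}
Put $Y_{k:n}:=\sum_\omega\sqrt{\sP_{n,k}(\omega)}\,g_\omega$. This variable is independent of $(\gamma_j)$.

\begin{lemma}\label{lem:gamma}
As $k\to\infty$, uniformly in $n>k$, we have $\E\big|\Pi_{k:n}^{-1/2}\xi_{k:n}-Y_{k:n}\big|^2=O(k^{-1/4})$.
\end{lemma}

\begin{proof}
Let $A_\omega$ be the product of $\gamma_j$ over the skipped $j\le k$, and $B_\omega$ the product of $1/\gamma_j$ over the visited $j>k$. By \eqref{eq:rods} and $\E A_\omega=1$, the second moment in question is
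$$\sE\,\E\big(\sqrt{A_\omega B_\omega}-1\big)^2\le2\,\sE\,\E(\sqrt{B_\omega}-1)^2+2\,\sE\,\E(\sqrt{A_\omega}-1)^2 .$$

Jensen's inequality gives $\E\sqrt{B_\omega}\ge1$, and $\E\gamma_j^{-1}\le1+2/j$ for $j\geq2$. Thus $\E(\sqrt{B_\omega}-1)^2\le\prod(1+2/j)-1$, with the product over the visited $j>k$. Expand the product and apply the Markov property and Lemma~\ref{lem:chain}(a) repeatedly. The $\sE$-expectation is then at most $\sum_{r\ge1}(6/\sqrt k)^r$.

Next, $2-2\E\sqrt{\gamma_j}=\E(\sqrt{\gamma_j}-1)^2\le\Var\gamma_j=1/j$. Hence $\E(\sqrt{A_\omega}-1)^2\le\min(2,\sum1/j)$, with the sum over the skipped $j\le k$. The number of covered sites in $(0,k]$ equals the number of holes above $k$, whose mean is at most $3\sqrt k$ by Lemma~\ref{lem:chain}(a). By part (b) with $y=1$, all covered sites exceed $k^{3/4}$ outside an event of probability $O(k^{-1/4})$. This gives the claim.
\end{proof}

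\subsection{Short rods}
From now on $k=k(n)$, $D:=n-k$ and $\ell\to\infty$. The following objects depend on $k$:
$$v_{(a,b]}:=\frac1k\prod_{a<j<b}\frac jk,\qquad v_\omega:=\prod_{I\in\omega}v_I,\qquad Z(j,h):=\prod_{i=h+1}^j\frac ik,\qquad\kappa_d:=\prod_{i=1}^d\frac k{k+i}.$$
We abbreviate $Z:=Z(n,k)\ge1$, so that $Z(n,k+d)=\kappa_dZ$. A configuration in $(0,j]$ with $h$ holes has $v_\omega=Z(j,h)\sP_{j,h}(\omega)$. Define
$$P_j^q(w):=\sum_\omega\sqrt{v_\omega}\,g_\omega\,w^{|\omega|},\qquad\cL(F):=Z^{-1/2}F[D],$$
where the sum runs over the configurations in $(0,j]$ all of whose rods are longer than $q$. Then
\begin{equation}\label{eq:YL}
\cL(w^rP_n^0)=\sqrt{\kappa_r}\,Y_{k+r:n},\qquad 0\le r\le D.
\end{equation}
A telescoping sum gives
\begin{equation}\label{eq:telescope}
\sum_{I\subset(0,j],\,|I|=m}v_I=\frac{(j)_m}{mk^m}.
\end{equation}

For each $m$, we add one \emph{phantom rod} of length $m$ and weight $(1-(k)_m/k^m)/m$, with its own independent standard complex Gaussian. Put
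\begin{equation}\label{eq:N}
N_m:=\sqrt m\,\sum_I\sqrt{v_I}\,g_I,
\end{equation}
where $I$ runs over the rods of length $m$ in $(0,k]$ and the phantom of length $m$. These are independent standard complex Gaussians, and we define $H_q$ from them by \eqref{eq:H}, with $H_0=1$. By the description of the rod lengths and Cauchy's formula for cycle types,
\begin{equation}\label{eq:second}
\E\big|P_j^q[j-h]\big|^2=Z(j,h)\rho_q(j-h),\qquad\E\big|(H_q/H_{q_0})[d]\big|^2=\psi_{q_0,q}(d).
\end{equation}
In all these series and in their products, distinct coefficients are orthogonal, because their monomials have different total lengths.

The next lemma says that short rods do not feel the hard-core constraint. It is a version, with positions, of the Poisson approximation of short cycles \cite{AT}.

\begin{lemma}\label{lem:factor}
For $0\le q_0<q$ and $d\ge0$, with an absolute constant $C$,
$$\E\Big|\big(P_n^{q_0}-(H_q/H_{q_0})P_n^q\big)[D-d]\Big|^2\le\frac{CZq}{(q_0+1)\sqrt k}.$$
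\end{lemma}

\begin{proof}
We may assume $d\le D$. Both coefficients are sums of distinct orthogonal monomials $\prod_I(\sqrt{v_I}g_I)^{c_I}/c_I!$. Call the two families of monomials $\mathcal A$ and $\mathcal A'$, and call the sum of the second moments over a family its mass. We must bound the mass of $\mathcal A\triangle\mathcal A'$.

By \eqref{eq:second}, $\mathcal A$ has mass $Z\kappa_d\rho_{q_0}(D-d)$. By Lemma~\ref{lem:perm}(b), $\mathcal A'$ has mass
$$Z\sum_{d'}\psi_{q_0,q}(d')\kappa_{d+d'}\rho_q(D-d-d')\le Z\kappa_d\rho_{q_0}(D-d).$$
So the mass of $\mathcal A\triangle\mathcal A'$ is at most twice that of $\mathcal A\setminus\mathcal A'$.

A configuration in $\mathcal A\setminus\mathcal A'$ has no rod of length at most $q_0$, and has a rod of length at most $q$ with right end above $k$. Sum over the step that places this rod. By Lemma~\ref{lem:chain}(a) with $k+d$ in place of $k$, and Lemma~\ref{lem:perm}(a), the $\sP_{n,k+d}$-probability of these configurations is at most
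$$\sE\sum_{(j,h)\text{ visited},\ j>k}\ \frac1j\sum_{m=1}^q\rho_{q_0}(j-h-m)\le\Big(\frac3{\sqrt k}+\frac dk\Big)\frac{2q}{q_0+1}.$$
It remains to multiply by $2Z\kappa_d$ and to use $\kappa_d\le(1+d^2/2k)^{-1}$.
\end{proof}

\subsection{Long rods}
Let $\mathcal G_k$ be generated by the $g_{(a,b]}$ with $a\ge k+k^{2/3}$.

\begin{proposition}\label{prop:clt}
Let $q\le\ell$ be integers with $\liminf q/\ell>0$. Let $f=f_n$ be deterministic polynomials with
\begin{equation}\label{eq:f}
\deg f\le\ell/2,\qquad\|f\|_2=O(1),\qquad\|f\|_\infty^2=o(\ell).
\end{equation}
Put $W:=\sqrt{\nu_q}\,\cL(fP_n^q)$ and
\begin{equation}\label{eq:sigma}
\sigma^2:=\E|W|^2=\sum_d|f[d]|^2\,\kappa_d\,\nu_q\,\rho_q(D-d)\le3\|f\|_2^2.
\end{equation}
Then $\E[\eee^{\ii\Re W}\mid\mathcal G_k]-\eee^{-\sigma^2/4}\to0$ in $L^1$.
\end{proposition}

We keep these hypotheses throughout the subsection. Fix $L\ge4$ and put $t:=k+\lceil L\sqrt k\rceil$. To the left of $t$, only boundedly many long rods matter, and we use the last condition in \eqref{eq:f}. To the right of $t$, rods cover almost all sites, and we use that two independent chains rarely meet. Constants $C$ may depend on $L$ and on the bounds for $\ell/q$ and $\|f\|_2$.

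Let $\mathcal R$ be the set of rods in $(0,t]$ with length in $(q,2L\ell]$. Since $(t/k)^{2L\ell}\le C$, every $(a,b]\in\mathcal R$ has $v_{(a,b]}\le Cv_{(a,a+q]}$. Together with \eqref{eq:telescope}, this yields
\begin{equation}\label{eq:weights}
\max_{I\in\mathcal R}v_I\le\frac Ck,\qquad\sum_a\ \max_{b:\,(a,b]\in\mathcal R}v_{(a,b]}\le\frac C\ell,\qquad\sum_{I\in\mathcal R}v_I\le C.
\end{equation}
For an interval $J\subset(0,t]$, let $Q_J(w):=\sum\sqrt{v_\omega}g_\omega w^{|\omega|}$, summed over the configurations $\omega\subset\mathcal R$ in $J$. The polynomials $Q_{(0,a]}$ and $P_a^q$ agree up to degree $2L\ell$.

Nelson's hypercontractive inequality \cite[Chapter 5]{Janson} gives, for $p\geq2$,
\begin{equation}\label{eq:nelson}
\Big\|\sum_\omega c_\omega g_\omega\Big\|_{L^p}^2\le\sum_\omega(p-1)^{\#\omega}|c_\omega|^2 .
\end{equation}
By \eqref{eq:weights}, we have $\sum_{\omega\subset\mathcal R}5^{\#\omega}v_\omega\le C$. Therefore, for $w\in\T$ and intervals $J'\subset J$,
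\begin{equation}\label{eq:Q}
\|Q_J(w)\|_{L^6}\le C,\qquad\|Q_J(w)-Q_{J'}(w)\|_{L^6}^2\le C|J\setminus J'|\,\frac\ell k\le\frac{C|J\setminus J'|}\ell.
\end{equation}
For the second bound, note that each configuration in the difference contains one of the $O(\ell|J\setminus J'|)$ rods whose first or last site lies in $J\setminus J'$.

\begin{lemma}\label{lem:poincare}
Uniformly over $a\le t$ and over sequences $0\le\phi_d\le1$,
$$\Var\Big(\sum_d\phi_d\,\big|(fQ_{(0,a]})[d]\big|^2\Big)\longrightarrow0.$$
\end{lemma}

\begin{proof}
Put $F=fQ_{(0,a]}$ and $F_\phi=\sum_d\phi_dF[d]w^d$. The variable in question is $U=\int F\overline{F_\phi}\,\dd\mathrm m$. By \eqref{eq:nelson} and Parseval's identity,
\begin{equation}\label{eq:Fphi}
\int\|F_\phi(w)\|_{L^6}^2\,\mathrm m(\dd w)\le\sum_{\omega\subset\mathcal R}5^{\#\omega}v_\omega\|f\|_2^2\le C.
\end{equation}
The function $F$ is holomorphic in the Gaussians, with $\partial F/\partial g_{(b,c]}=\sqrt{v_{(b,c]}}\,w^{c-b}fQ_{(0,b]}Q_{(c,a]}$. The Gaussian Poincar\'e inequality therefore gives
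$$\Var U\le2\sum_{(b,c]\in\mathcal R,\ c\le a}v_{(b,c]}\,\E\Big|\int w^{c-b}G_{b,c}\,\dd\mathrm m\Big|^2,\qquad G_{b,c}:=fQ_{(0,b]}Q_{(c,a]}\overline{F_\phi}.$$

Fix $b$ and $\tau\in(0,1)$. Split the range of $c$ into $O(1/\tau)$ blocks of diameter at most $\tau\ell$. For a block with first point $c_0$, Bessel's inequality yields
$$\sum_{c\in\text{block}}\Big|\int w^{c-b}G_{b,c}\,\dd\mathrm m\Big|^2\le2\|G_{b,c_0}\|_2^2+2\sum_{c\in\text{block}}\|G_{b,c}-G_{b,c_0}\|_1^2 .$$
By H\"older's inequality, \eqref{eq:Q} and \eqref{eq:Fphi}, we have $\E\|G_{b,c_0}\|_2^2\le C\|f\|_\infty^2$. With Minkowski's inequality we also get
$$\big(\E\|G_{b,c}-G_{b,c_0}\|_1^2\big)^{1/2}\le C\sqrt\tau\int|f(w)|\,\|F_\phi(w)\|_{L^6}\,\mathrm m(\dd w)\le C\sqrt\tau .$$
Sum over the blocks, and then over $b$ using \eqref{eq:weights}. The result is $\Var U\le C(\tau^{-1}\|f\|_\infty^2/\ell+\tau)$. Let $n\to\infty$ and then $\tau\to0$.
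\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
Passing to subsequences, we may assume that $D/\sqrt k$ is bounded or tends to infinity.

\smallskip
\textbf{The edge case.} Choose $L$ with $D\le L\sqrt k$. Then $n\le t$ and $D\le L\ell$, and $W$ is eventually independent of $\mathcal G_k$. Since $f[D]=0$, sorting the configurations by their rightmost rod gives
$$W=\sqrt{\nu_q/Z}\sum_{(a,b]\in\mathcal R,\ b\le n}g_{(a,b]}\sqrt{v_{(a,b]}}\;(fQ_{(0,a]})[D-b+a].$$
Ordered by $b$, this is a martingale with conditionally complex Gaussian increments. It can thus be realized as a standard complex Brownian motion evaluated at its total conditional variance $V$. For fixed $a$, the contribution to $V$ is $(\nu_q/Z)\max_bv_{(a,b]}$ times a variable as in Lemma~\ref{lem:poincare}. These prefactors have a bounded sum by \eqref{eq:weights}, so $\Var V\to0$. As $\E V=\sigma^2$ is bounded, continuity of Brownian motion proves the claim.

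\smallskip
\textbf{The bulk case: a conditionally Gaussian approximation.} Now let $D/\sqrt k\to\infty$, so that $\ell=\sqrt k$ eventually. Put
$$y_{j,h}:=\sqrt{\nu_q/Z(j,h)}\;(fP_j^q)[j-h].$$
Then $W=y_{n,k}$. Distinguishing whether $j$ is a hole, we find for $1\le h\le j$ that
\begin{equation}\label{eq:recursion}
y_{j,h}=\sqrt{h/j}\;y_{j-1,h-1}+\sqrt{1/j}\sum_{h\le a<j-q}g_{(a,j]}\,y_{a,h}.
\end{equation}
Let $h_*:=k-\lfloor\sqrt k\rfloor$. For $h\ge h_*$, we have $Z(j,h)\ge(1-k^{-1/2})^{\sqrt k}\ge1/4$. Since $Z(j,h+d)=Z(j,h)/Z(h+d,h)$, it follows from \eqref{eq:second} and Lemma~\ref{lem:perm}(a) that
\begin{equation}\label{eq:y}
\E|y_{j,h}|^2\le12\|f\|_2^2+12q\,|f[j-h]|^2,\qquad h_*\le h\le k.
\end{equation}

Run the chain from $(n,k)$, and stop it as soon as $j\le t+q$ or $h=h_*$. Iterating \eqref{eq:recursion} writes $W$ as a sum over the stopped paths whose rods are all longer than $q$. A path contributes the square root of its probability, times the product of its $g_I$, times $y$ at its final state. These terms are orthogonal, because each monomial determines its path.

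Call a path \emph{good} if its final level is less than $t$, and let $W'$ be the sum over the good paths. A path that is not good either visits $[t,t+q]$ or places $\lfloor\sqrt k\rfloor$ holes above $t$. By Lemma~\ref{lem:chain}(c), the first event has probability at most
$$\frac q{t-k}+\frac{t+q}{(t-k)^2}+\Big(\frac kt\Big)^{n-t-q}\le\frac1L+\frac1{L^2}+o(1).$$
By the same lemma, the expected number of holes above $t$ is at most
$$\sum_{u>t}\frac ku\,\sP[u\text{ is visited}]\le\frac{2k}{t-k}\le\frac{2\sqrt k}L .$$
Paths that are not good end with $j-h>\deg f$. Hence \eqref{eq:y} gives, for large $n$,
\begin{equation}\label{eq:bad}
\E|W-W'|^2\le48\|f\|_2^2/L.
\end{equation}

A good path consists of a configuration $\omega$ in $(b,n]$ with $b>t+q$, followed by a final rod $(a,b]$ with $h\le a<t$. Here $h=h(b,\omega)\in(h_*,k]$ is the number of remaining holes. The probability of the path does not depend on $a$, and we write it as $\pi(b,\omega)/(t-h)$. Define vectors indexed by $a<t$, and numbers $K_h$, by
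$$\mathbf u_{b,\omega}(a):=\sqrt{\frac{\pi(b,\omega)}{t-h}}\;y_{a,h}\mathbf 1_{a\ge h},\qquad K_h:=\frac1{t-h}\sum_{a=h}^{t-1}|y_{a,h}|^2 .$$
Thus $|\mathbf u_{b,\omega}|^2=\pi(b,\omega)K_h$. For pairs $(b,\omega)$ that do not occur in $W'$, set $\pi=0$ and $\mathbf u=0$. Then
$$W'=\sum_{a<t,\ b>t+q}g_{(a,b]}\sum_\omega g_\omega\,\mathbf u_{b,\omega}(a).$$
Condition on all Gaussians except the $g_{(a,b]}$ with $a<t$ and $b>t+q$. For large $n$, this $\sigma$-algebra contains $\mathcal G_k$. Conditionally, $W'$ is complex Gaussian with variance
$$V=\sum_b\Big|\sum_\omega g_\omega\mathbf u_{b,\omega}\Big|^2 .$$
Let $\mathcal F_t$ be generated by the $g_I$ with $I\subset(0,t]$. We bound the two terms of $\Var V=\Var\E[V|\mathcal F_t]+\E\Var(V|\mathcal F_t)$.

\smallskip
\textbf{To the left of $t$.} We claim that
\begin{equation}\label{eq:K}
\max_{h_*\le h\le k}\E K_h\le24\|f\|_2^2,\qquad\max_{h_*\le h\le k}\Var K_h\to0.
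\end{equation}
The first bound follows from \eqref{eq:y}. For the second, write
$$K_h=\sum_{a=h}^{t-1}\phi_a\big|(fQ_{(0,a]})[a-h]\big|^2,\qquad\phi_a=\frac{\nu_q}{(t-h)Z(a,h)}\le12 .$$
Split the range of $a$ into $O(1/\tau)$ blocks of diameter at most $\tau\ell$. Let $K_h'$ be obtained by replacing $Q_{(0,a]}$ with $Q_{(0,a_0]}$, where $a_0$ is the first point of the block of $a$. For fixed $\tau$, Lemma~\ref{lem:poincare} shows that $\Var K_h'\to0$ uniformly in $h$. By \eqref{eq:nelson},
$$\big\|(fQ_{(0,a]}-fQ_{(0,a_0]})[d]\big\|_{L^4}^2\le\sum_\omega3^{\#\omega}v_\omega\big|f[d-|\omega|]\big|^2\le\frac{C(a-a_0)}k\le\frac{C\tau}\ell .$$
The sum is over configurations whose rightmost rod ends in $(a_0,a]$; we bounded the weight of that rod by $C/k$ and summed over its length first. Summing over $a$ gives $\|\sqrt{K_h}-\sqrt{K_h'}\|_{L^4}^2\le C\tau$. Moreover, $\|\sqrt{K'_h}-\sqrt{\E K'_h}\|_{L^4}^4\le\Var K'_h$. So $\sqrt{K_h}$ is within $C\sqrt\tau+o(1)$ of a constant in $L^4$. Since $\tau$ is arbitrary and $\E K_h$ is bounded, \eqref{eq:K} follows.

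We have $\E[V|\mathcal F_t]=\sum\pi(b,\omega)K_{h(b,\omega)}$ and $\sum\pi(b,\omega)\le1$. Hence $\Var\E[V|\mathcal F_t]\to0$.

\smallskip
\textbf{To the right of $t$.} Take configurations $\omega_i$ in $(b_i,n]$, $i=1,2$. In their disjoint union, join two rods if they intersect, and call the connected components \emph{clusters}. A cluster is a connected bipartite graph, so there are exactly two ways to distribute its rods between two configurations. It can be exchanged between $\omega_1$ and $\omega_2$ precisely when it lies in $(\max(b_1,b_2),n]$. For a set $S$ of such clusters, let $(\omega_1^S,\omega_2^S)$ be the result of exchanging them. Wick's formula gives
$$\E[V^2|\mathcal F_t]=\sum_{b_1,b_2}\sum_{\omega_1,\omega_2}\sum_S\big\langle\mathbf u_{b_1,\omega_1},\mathbf u_{b_1,\omega_1^S}\big\rangle\big\langle\mathbf u_{b_2,\omega_2},\mathbf u_{b_2,\omega_2^S}\big\rangle.$$
A rod common to $\omega_1$ and $\omega_2$ forms a cluster by itself, which accounts for $\E|g_I|^4=2$.

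The terms with $S=\emptyset$ add up to $\E[V|\mathcal F_t]^2$. Every other term has modulus at most
$$\tfrac12|\mathbf u_{b_1,\omega_1}|^2|\mathbf u_{b_2,\omega_2}|^2+\tfrac12|\mathbf u_{b_1,\omega_1^S}|^2|\mathbf u_{b_2,\omega_2^S}|^2 ,$$
and the two halves have the same sum because exchanging is an involution.

Now run two independent chains from $(n,k)$. Call a level $u>t$ a \emph{meeting} if it is the left end of a rod of one chain and is visited by the other. Let $\mathsf M$ be the number of meetings. The left end of an exchangeable cluster is a meeting, since a rod skipping it would belong to the cluster. Distinct clusters have distinct left ends. Consequently,
\begin{equation}\label{eq:right}
\E\Var(V|\mathcal F_t)\le\max_h\E K_h^2\cdot\sE\big[2^{\mathsf M}-1\big].
\end{equation}
Suppose that both chains are at a level $j_0$, each with at most $k$ remaining holes. By Lemma~\ref{lem:chain}(c), the expected number of later meetings is, for large $n$, at most
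$$2\sum_{t<u<j_0}\frac1{u-k}\Big(\frac u{(u-k)^2}+\Big(\frac kt\Big)^{j_0-u}\Big)\le\frac{3k}{(t-k)^2}+\frac2{t-k}\le\frac4{L^2}.$$
The Markov property at successive meetings gives $\sP[\mathsf M\ge r]\le(4/L^2)^r$. Hence $\sE[2^{\mathsf M}-1]\le8/L^2$.

\smallskip
\textbf{Conclusion.} By \eqref{eq:K} and \eqref{eq:right}, we have $\limsup_n\Var V\le C_0/L^2$, where $C_0$ does not depend on $L$. Also, $\sigma^2-\E V=\E|W-W'|^2$. Therefore
$$\E\Big|\E[\eee^{\ii\Re W}|\mathcal G_k]-\eee^{-\sigma^2/4}\Big|\le\E|W-W'|+\E|W-W'|^2+\sqrt{\Var V}.$$
Use \eqref{eq:bad}, and let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Completion of the proof}\label{subsec:completion}
Fix a polynomial $\lambda(w)=\sum_r\lambda_rw^r$ and $\eps\in(0,1/4)$. Let $q_0:=\lfloor\sqrt\ell\rfloor$, and let $q\le\eps\ell$ be integers with $\liminf q/\ell>0$. We call a variable \emph{negligible} if it tends to zero in probability as $n\to\infty$ and then $\eps\to0$. Let $\mathcal F_0:=\sigma(N_1,\dots,N_{q_0})$. By Proposition~\ref{prop:gmc}, the $\mathcal F_0$-measurable variables
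$$A_n:=\sqrt{\log\ell}\;\|\lambda H_{q_0}\|_2^2/(q_0+1)$$
are tight, and they do not depend on $\eps$.

\smallskip
\textbf{Factorization.} By \eqref{eq:YL}, the estimate $\kappa_r=1+O(1/k)$, and Lemma~\ref{lem:factor} for the pair $(0,q_0)$,
\begin{equation}\label{eq:step1}
\E\Big|\sum_r\lambda_rY_{k+r:n}-\cL(\lambda H_{q_0}P_n^{q_0})\Big|^2=O(\ell^{-1/2}).
\end{equation}
For the pair $(q_0,q)$, the series in Lemma~\ref{lem:factor} is independent of $\mathcal F_0$ and has orthogonal coefficients. Hence
$$\sqrt{\log\ell}\;\E\big[\,|\cL(\lambda H_{q_0}P_n^{q_0})-\cL(\lambda H_qP_n^q)|^2\,\big|\,\mathcal F_0\big]\le C\eps A_n .$$
Put $\tilde f:=(\log\ell)^{1/4}\nu_q^{-1/2}\lambda H_q$. We have shown that $(\log\ell)^{1/4}\sum_r\lambda_rY_{k+r:n}$ equals $\sqrt{\nu_q}\,\cL(\tilde fP_n^q)$ up to a negligible error.

\smallskip
\textbf{Truncation.} Let $f$ be the Taylor polynomial of $\tilde f$ of degree $\lfloor\sqrt\eps\ell\rfloor$. With the convention $\rho_q(\infty)=1/\nu_q$, put
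$$T_y:=\sum_{d>\sqrt\eps\ell}|\tilde f[d]|^2\nu_q\rho_q(y-d),\qquad y\in\{D,\infty\}.$$
Then $T_\infty=\|\tilde f-f\|_2^2$, and $T_D$ bounds the second moment of $\sqrt{\nu_q}\,\cL((\tilde f-f)P_n^q)$ given $\tilde f$. Insert the factor $d/(\sqrt\eps\ell)\ge1$ and write $\lambda H_q=\lambda H_{q_0}\cdot(H_q/H_{q_0})$. By \eqref{eq:second} and Lemma~\ref{lem:perm}(b),
$$\E[T_y|\mathcal F_0]\le\frac{\sqrt{\log\ell}}{\sqrt\eps\,\ell}\sum_d\big|(\lambda H_{q_0})[d]\big|^2\Big(d\,\rho_{q_0}(y-d)+\frac{2q}{q_0+1}\Big).$$
The second term in the bracket contributes at most $2\sqrt\eps A_n$. With the first term, the sum over $d$ has expectation $O(q_0)$, by Lemma~\ref{lem:perm}(b) for the pair $(0,q_0)$. So $T_D$ and $T_\infty$ are negligible.

\smallskip
\textbf{Verification of \eqref{eq:f}.} For fixed $\eps$, the measures $|\tilde f|^2\mathrm m=(1+o(1))|\lambda|^2\mu_q^N$ converge in distribution to a finite measure without atoms. In particular, $\|f\|_2$ is tight. The polynomial $f$ is the convolution of $\tilde f$ with $\sum_{0\le d\le\sqrt\eps\ell}w^d$. For large $n$, this kernel has $L^2(\mathrm m)$-norm at most $\sqrt\ell$, and it is bounded by $\pi/\tau$ at angular distance at least $\tau$ from $1$. Thus
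$$\|f\|_\infty\le\sqrt\ell\,\sup_J\Big(\int_J|\tilde f|^2\,\dd\mathrm m\Big)^{1/2}+\frac\pi\tau\|\tilde f\|_2,$$
where $J$ runs over the arcs of length $2\tau$. Letting $n\to\infty$ and then $\tau\to0$ shows that $\|f\|_\infty^2/\ell\to0$ in probability.

Proposition~\ref{prop:clt} holds for every sequence satisfying \eqref{eq:f}, hence uniformly over polynomials obeying fixed bounds of that form. Since $f$ is independent of the rods longer than $q$, we may apply it conditionally on the Gaussians of the shorter rods and of the phantoms. For $d\le\sqrt\eps\ell$, we have $\kappa_d=1+O(\eps)$, and $\nu_q\rho_q(D-d)=1+O(\eps)$ by Lemma~\ref{lem:perm}(c). So the conditional variance \eqref{eq:sigma} differs from $\int|\lambda|^2\dd\mu_q^N$ by a negligible amount.

\smallskip
\textbf{One coefficient.} Taking $\lambda$ constant, we conclude that $(\log\ell)^{1/4}Y_{k:n}$ converges in distribution to $\sqrt{\mu^N(\T)}$ times an independent standard complex Gaussian. By Proposition~\ref{prop:gmc}, the limit of $\fS_n:=(\pi\log\ell)^{1/4}Y_{k:n}$ is rotation invariant, and its squared modulus is a ratio of independent standard exponentials. This is the law of $\fS$. Lemma~\ref{lem:gamma} now gives Theorem~\ref{thm:scalar}(i).

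By \eqref{eq:loggamma} and Lyapunov's theorem, if $k_i/n\to\alpha_i\in(0,1]$ for finitely many $i$, then
\begin{equation}\label{eq:Pi}
(\Pi_{k_i:n})_i~\toweak~\big(\sqrt{\alpha_i}\,\eee^{\fB(-\log\alpha_i)}\big)_i.
\end{equation}
This proves Theorem~\ref{thm:scalar}(ii) for Ginibre matrices.

\smallskip
\textbf{Several coefficients.} Let $k_i/n\to\alpha_i$, where $0<\alpha_1<\dots<\alpha_M<1$. Shifting each $k_i$ by a constant, we may assume that all offsets $r$ are nonnegative. Fix polynomials $\lambda^{(i)}$, and carry out the construction above for each $k_i$ with the common value $q=\lfloor\eps\sqrt{k_1}\rfloor$. Denote the resulting objects by $N^{(i)}$, $W_i$ and $\sigma_i^2$, and condition as before.

Let $i>j$ and $0\le d\le\sqrt{k_i}$. Consider the event that all rods are longer than $q$ and some rod has left end below $k_j+k_j^{2/3}$. By Lemma~\ref{lem:chain}(b), its $\sP_{n,k_i+d}$-probability is at most $\eee^{-c'q}$ for some $c'>0$. Deleting these configurations from $W_i$ changes it by $o(1)$ in conditional $L^2$, and makes it $\mathcal G_{k_j}$-measurable. Applying Proposition~\ref{prop:clt} successively to $W_1,W_2,\dots$, we find that the conditional expectation of $\exp(\ii\Re\sum_iW_i)$ is $\exp(-\frac14\sum_i\sigma_i^2)+o_\PP(1)$.

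By \eqref{eq:telescope} and \eqref{eq:N}, for fixed $m$ and $i<j$,
$$\E\Big[N_m^{(i)}\overline{N_m^{(j)}}\Big]=\frac{(k_i)_m}{(k_ik_j)^{m/2}}+o(1)\longrightarrow(\alpha_i/\alpha_j)^{m/2}.$$
Thus any fixed number of modes of $(N^{(i)})_i$ converges jointly to the corresponding modes of $(\fN(\alpha_i))_i$. Each $N^{(i)}$ is an i.i.d.\ standard sequence. By the convergence in probability in Proposition~\ref{prop:gmc}, we may therefore replace $q$ in $\int|\lambda^{(i)}|^2\dd\mu_q^{N^{(i)}}$ by a large constant, with an error that is small in probability. Altogether,
$$\E\exp\Big(\ii\Re\left(\tfrac12\log n\right)^{1/4}\sum_{i,r}\lambda^{(i)}_rY_{k_i+r:n}\Big)\longrightarrow\E\exp\Big(-\frac14\sum_i\int|\lambda^{(i)}|^2\,\dd\mu^{\fN(\alpha_i)}\Big).$$
The $Y$'s are independent of $(\gamma_j)$. Lemma~\ref{lem:gamma} and \eqref{eq:Pi} now prove Theorem~\ref{thm:process} for Ginibre matrices.\qed

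\section{Proof of Theorem \ref{thm:comparison} and the general case}\label{sec:comparison}

We may assume that $n$ is large. The function $f$ is invariant under conjugation and affine in each entry. For a set $T$ of matrix positions, let $\partial_Tf$ be its mixed derivative in those entries. Fix an integer $p>1/c$ and put
$$\theta:=n^{1/2-c},\qquad\mathbf F:=\big(\theta^{|T|}\partial_Tf\big)_T,\qquad S:=\|\mathbf F\|_{\ell^{2p}}.$$
Because $S$ involves derivatives of \emph{all} orders, it controls its own variation. Indeed, for every set of positions $T'$,
\begin{equation}\label{eq:self}
\|\partial_{T'}\mathbf F\|_{\ell^{2p}}\le\theta^{-|T'|}S .
\end{equation}
As a result, an a priori bound is needed only for Gaussian entries.

\begin{lemma}\label{lem:S}
For large $n$, we have $\E\,S(\bG_n)^2\le2n^c$.
\end{lemma}

\begin{proof}
View $T$ as a directed graph with $r=|T|$ arcs. Then $\partial_Tf=0$ unless $T$ is a vertex-disjoint union of paths and cycles. Such graphs have $r\le n$ and fall into at most $3^r$ isomorphism types. If $T$ has $v$ vertices, then $v\ge r$, and counting the permutations of $d$-element sets that contain $T$ gives, for $d\ge v$,
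$$\E|\partial_T\xi_{n-d:n}|^2=\frac{\binom{n-v}{d-v}(d-r)!}{(n)_d}=\frac{(d)_v}{(n)_v(d)_r}\le\frac1{(n)_r}\le\Big(\frac\eee n\Big)^r.$$
For $d<v$ the derivative vanishes. By orthogonality, $\E|\partial_Tf|^2\le n^c(\eee/n)^r$.

Let $U$ be an independent Haar unitary matrix, so that $U\bG_nU^*$ has the law of $\bG_n$. By conjugation invariance, $\partial_Tf(U\bG_nU^*)$ is the $r$-th derivative of $f$ at $\bG_n$ in the directions $U^*E_{ab}U$, $(a,b)\in T$, where $E_{ab}$ are the matrix units. It is thus homogeneous of degree $r$ in $U$ and of degree $r$ in $\overline U$. Its conditional second moment $m_T:=\E_U|\partial_Tf(U\bG_nU^*)|^2$ depends on $T$ only through its type. There are at most $n^{2r}$ sets of size $r$, so Lemma~\ref{lem:unitary} gives
$$\E_US(U\bG_nU^*)^2\le\big(\E_US(U\bG_nU^*)^{2p}\big)^{1/p}\le\sum_r\ \sum_{\text{types with }r\text{ arcs}}\big(n^{2/p}\theta^2(2p)^8\big)^r\,m_T .$$
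The expectation of the right-hand side is at most $n^c\sum_r\big(3\eee(2p)^8n^{2/p-2c}\big)^r=(1+o(1))n^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Take a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\Phi$ be either of
$$\Phi_0:=\chi\big((S/n^c)^{2p}\big),\qquad\Phi_1:=\eee^{\ii\Re f}\,\Phi_0.$$
Both are invariant under conjugation by diagonal unitary matrices. By \eqref{eq:self} and H\"older's inequality, the derivatives of $S^{2p}$ of order $j$ are $O(\theta^{-j}S^{2p})$, and those of $f$ are $O(\theta^{-j}S)$. On the support of $\Phi$ we have $S\le2n^c$. Hence all partial derivatives of $\Phi$ of order $j\le10$ are globally $O(\eta^j)$, where $\eta:=n^{-1/2+2c}$.

Replace the entries of $\bX_n$ by Gaussians one at a time. The diagonal entries change $\E\Phi$ by $O(n\eta^3)$ in total. At a position $(a,b)$ with $a\ne b$, let $\bX'$ be the current matrix with this entry set to zero. Expand $\Phi$ to fourth order in that entry. By $(\mathbf A)$, the change in $\E\Phi$ is
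\begin{equation}\label{eq:taylor}
\sum_{3\le u+v\le4,\ u\ne v}\frac{\E[X^u\overline X{}^v]}{u!\,v!}\;\E\Psi_{u,v}(\bX')+O(\eta^{4+\delta}),\qquad\Psi_{u,v}:=\partial_{ab}^u\bar\partial_{ab}^v\Phi .
\end{equation}

Fix one such $\Psi=\Psi_{u,v}$. Setting the centered entry $(b,a)$ to zero as well changes $\E\Psi$ by $O(\eta^5)$. Let $A$ be the set of entries in row or column $a$ outside the block $\{a,b\}^2$, and define $B$ in the same way for $b$. These sets are disjoint. Conjugation by the diagonal unitary matrix with a single nontrivial phase $\eee^{\ii\varphi}$ at $a$ now only rotates the entries in $A$, and it multiplies $\Psi$ by $\eee^{\ii(v-u)\varphi}$. So $\Psi$ has mean zero whenever the entries in $A$ are independent standard Gaussians, whatever the other entries are. The same holds for $B$.

Write $\E_A$ for the average over the actual law of the entries in $A$, and $\E_A^G$ for the Gaussian average. We have just seen that
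$$\E_A\E_B\Psi=(\E_A-\E_A^G)(\E_B-\E_B^G)\Psi.$$
Since two moments match, entrywise replacement shows that each difference of averages costs $O(n)$ times a bound on third derivatives. The right-hand side is therefore $O(n^2\eta^{u+v+6})=O(n^2\eta^9)$. Summing \eqref{eq:taylor} over all positions, and recalling $c=\delta/40\le1/40$, we obtain
$$|\E\Phi(\bX_n)-\E\Phi(\bG_n)|=O\big(n\eta^3+n^2\eta^{4+\delta}+n^4\eta^9\big)=O(n^{-c}).$$

Lemma~\ref{lem:S} gives $\E[1-\Phi_0(\bG_n)]\le2n^{-c}$, and hence also $\E[1-\Phi_0(\bX_n)]=O(n^{-c})$. Since $|\eee^{\ii\Re f}-\Phi_1|=1-\Phi_0$, the case $\Phi=\Phi_1$ finishes the proof.
\end{proof}

Theorems~\ref{thm:process} and~\ref{thm:scalar}(ii) under $(\mathbf A)$ now follow from the Gaussian case and L\'evy's continuity theorem, because the relevant linear combinations have $\sum_k|\lambda_k|^2=O(\sqrt{\log n})$.

\begin{proof}[Proof of Corollary \ref{cor:moments}]
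The $2s$-th absolute moment of the limit in Theorem~\ref{thm:scalar}(ii) is $\alpha^{s(1-s)/2}\Gamma(1+s)\Gamma(1-s)$. For Ginibre matrices, it thus suffices to bound $(\log\ell)^{1/4}\xi_{k:n}$ in $L^{2s}$ for every $s<1$. With $q_0=\lfloor\sqrt\ell\rfloor$, \eqref{eq:second} and Lemma~\ref{lem:perm}(a) give
$$\E\big[|\cL(H_{q_0}P_n^{q_0})|^2\,\big|\,\mathcal F_0\big]\le\|H_{q_0}\|_2^2/(q_0+1)+|H_{q_0}[D]|^2 .$$
The last term has mean $\psi_{0,q_0}(D)\le2q_0/D$, by Lemma~\ref{lem:perm}(b). Jensen's inequality, Proposition~\ref{prop:gmc}, \eqref{eq:step1} and Lemma~\ref{lem:gamma} then bound $(\log\ell)^{1/4}\Pi_{k:n}^{-1/2}\xi_{k:n}$ in every $L^{2s}$. As $n/k$ is bounded, so is each moment of $\Pi_{k:n}$, and H\"older's inequality settles the Gaussian case.

For general entries, use $|\xi|^{2s}=c_s\int_\C(1-\cos\Re(\zeta\xi))|\zeta|^{-2-2s}\dd^2\zeta$. By Theorem~\ref{thm:comparison} and $\E|\xi_{k:n}|^2=1$, the expectations of the cosine in the two models differ by $O(\min(|\zeta|^2,n^{-c}))$ for $|\zeta|^2\le n^c$. So the two moments differ by $O(n^{-c(1-s)}+n^{-cs})$.
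\end{proof}

\section{Appendix}

Recall the convention $\rho_q(\infty)=1/\nu_q$.

\begin{lemma}\label{lem:perm}
Let $0\le q_0<q$.
\begin{enumerate}
\item[(a)] We have $\rho_{q_0}(y)\le1/(q_0+1)$ for $y\ge1$. Hence $\sum_{m=1}^q\rho_{q_0}(y-m)\le2q/(q_0+1)$ for all $y$.
\item[(b)] For every $y$, including $y=\infty$,
$$\sum_d\psi_{q_0,q}(d)\rho_q(y-d)=\rho_{q_0}(y),\qquad\sum_dd\,\psi_{q_0,q}(d)\rho_q(y-d)\le\frac{2q}{q_0+1}.$$
\item[(c)] Uniformly in $q,y\ge1$, we have $\nu_q\rho_q(y)=1+O(q/y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cycle of a given element has uniform length, so $y\rho_q(y)=\sum_{0\le y'<y-q}\rho_q(y')$ for all $q\geq0$. Part (a) follows by induction on $y$.

The generating functions of $\psi_{q_0,q}$ and $\rho_q$ are $\exp(\sum_{q_0<m\le q}x^m/m)$ and $\exp(\sum_{m>q}x^m/m)$. Multiplying them gives the identity in (b). Differentiating the first shows that the second sum in (b) equals $\sum_{q_0<m\le q}\rho_{q_0}(y-m)$, so (a) applies. For $y=\infty$, evaluate the first function and its derivative at $x=1$.

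In (c) we may assume $y\ge4q$, by (a). For $x>q$, the recursion gives
$$|\rho_q(x+1)-\rho_q(x)|=\frac{|\rho_q(x-q)-\rho_q(x)|}{x+1}\le\frac1{qx}.$$
With $\psi=\psi_{0,q}$, we have $\sum_dd\,\psi(d)=q\nu_q\le3q^2$ and
$$1-\nu_q\rho_q(y)=\sum_d\psi(d)\big(\rho_q(y-d)-\rho_q(y)\big).$$
The terms with $d\le y/2$ contribute at most $\sum_d2d\,\psi(d)/(qy)\le6q/y$ in absolute value. In the other terms, insert the factor $2d/y\ge1$ and use (a) and (b). They contribute at most $10q/y$.
\end{proof}

\begin{lemma}\label{lem:unitary}
Let $n\ge2$ and $r\le n$. Let $F$ be a polynomial which is homogeneous of degree $r$ in the entries of a Haar matrix $U\in U(n)$, and of degree $r$ in their conjugates. Then $\|F\|_{L^p}\le(p-1)^{4r}\|F\|_{L^2}$ for $p\ge2$.
\end{lemma}

\begin{proof}
Since $F$ is unchanged by scalar phases, we may work on $SU(n)$. With the Hilbert--Schmidt metric, this group has Ricci curvature $n/2$ \cite[Appendix F]{AGZ}. By the theorems of Bakry--\'Emery and Gross \cite[Chapter 5]{BGL}, the heat operator $\eee^{s\Delta}$ is a contraction from $L^2$ to $L^p$ when $\eee^{ns}=p-1$.

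The polynomials in question are the matrix coefficients of $U^{\otimes r}\otimes\overline U{}^{\otimes r}$, and $-\Delta$ acts on them through the Casimir operator of this representation. For an orthonormal basis $(E_a)$ of the Hermitian matrices, $\sum_aE_a^2=n\mathbf I_n$, the operator $\sum_aE_a\otimes E_a$ is the flip, and $\sum_aE_a\otimes\overline{E_a}$ is positive semidefinite. The Casimir operator is therefore $2rn$, plus $2r(r-1)$ flips, minus positive semidefinite terms. So it is at most $4rn$, and
$$\|F\|_{L^p}\le\|\eee^{-s\Delta}F\|_{L^2}\le\eee^{4rns}\|F\|_{L^2}=(p-1)^{4r}\|F\|_{L^2}.\qedhere$$
\end{proof}

\end{document}
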